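# The ground-state energy of the ideal anyon gas is continuous in the statistics parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundholm and Seiringer asked whether the ground-state energy of the ideal anyon gas in the thermodynamic limit depends continuously on the statistics parameter $\alpha$. We prove that it does, with modulus of continuity $Ct\log(2+1/t)$, and that the limit is the same for Dirichlet and Neumann boundary conditions. We also find the sharp large-$N$ constant in the many-anyon Hardy inequality for every non-bosonic $\alpha$. The starting point is the multiscale treatment of inverse nearest-neighbour interactions by Duong and Nam.

## 1. Introduction

### The model

Let $K(x)=x^\perp/|x|^2=\nabla\arg x$ on $\mathbb R^2$. For $X=(x_1,\dots,x_N)\in\mathbb R^{2N}$ and $\alpha\in\mathbb R$, put
$$A_j=\sum_{k\ne j}K(x_j-x_k),\qquad D_j=D_j^\alpha=-i\nabla_j+\alpha A_j .$$
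For an open set $\Omega\subset\mathbb R^2$, let $\mathcal H_N^\alpha(\Omega)$ consist of the symmetric $\Psi\in L^2(\Omega^N)$ that are locally $H^1$ away from the diagonals $x_j=x_k$ and satisfy
$$T_\alpha[\Psi]:=\sum_j\int_{\Omega^N}|D_j\Psi|^2<\infty .$$
For $\Omega=\mathbb R^2$ this is the standard (Friedrichs) form domain of ideal anyons [12, Theorem 5]. Bosons correspond to $\alpha=0$ and fermions to $\alpha=1$.

Let $Q_0=(-\frac12,\frac12)^2$. The Neumann energy $E_N^-(\alpha)$ is the infimum of $T_\alpha$ over normalized $\Psi\in\mathcal H_N^\alpha(Q_0)$. The Dirichlet energy $E_N^+(\alpha)$ is the infimum over those with compact support in $Q_0^N$. We set $E_0^\pm=0$. Both energies are even and $2$-periodic in $\alpha$.

In [10] the Neumann infimum is taken over restrictions of functions on the whole plane. It has the same value, since one can dilate $\Psi$ slightly and cut it off outside $Q_0^N$.

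### Previous results

**The energy.** Lundholm and Solovej [11] and Larson and Lundholm [7] proved lower bounds of order $N^2$ whose coefficients are discontinuous in $\alpha$. These coefficients vanish unless $\alpha$ is a fraction with odd numerator. Lundholm and Seiringer [10] then proved that, for $0\le\alpha\le1$,
$$c_0\,\alpha\, n(n-1)\le E_n^-(\alpha)\le E_n^+(\alpha)\le C_0(n+\alpha n^2) \tag{1}$$
with absolute constants $c_0,C_0>0$.

They pointed out that (1) leaves room for an arithmetic dependence of the limiting energy on $\alpha$: "it is not known whether it depends smoothly, or even continuously, on $\alpha$" [10, Section 2]. To my knowledge, continuity was known only at even integers, where it follows from (1). I also know of no earlier proof that the Dirichlet and Neumann limits agree for non-integer $\alpha$.

**The Hardy inequality.** Let $\kappa_N(\alpha)$ be the best constant in
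$$T_\alpha[\Psi]\ge\kappa_N(\alpha)\int W|\Psi|^2,\qquad W=\sum_{j<k}|x_j-x_k|^{-2},\qquad \Psi\in\mathcal H_N^\alpha(\mathbb R^2).$$
Lundholm and Solovej [11] proved
$$\kappa_N(\alpha)\ge \frac4N\min_{0\le p\le N-2}\operatorname{dist}\big((2p+1)\alpha,2\mathbb Z\big)^2 .$$
Refinements appear in [7, 9]. Rougerie and Yang [14] obtained a bound of order $N^{-2}$ for all $\alpha\notin2\mathbb Z$.

For fermions, Frank, Hoffmann-Ostenhof, Laptev and Solovej [5] conjectured that $(\log N)\kappa_N(1)\to4$. This was recently proved by Schulz [15] and Visconti [16]. Schulz obtained $\kappa_N(1)^{-1}\le\frac14\log N+C$.

### New results

Throughout, $c$ and $C$ are positive absolute constants, and $C_\alpha$ depends only on $\alpha$.

**Theorem 1.** There is a function $e:\mathbb R\to[0,\infty)$ with the following properties.

(a) For all $\alpha$ and all $N\ge1$,
$$e(\alpha)N^2-CN^{11/6}\le E_N^-(\alpha)\le E_N^+(\alpha)\le e(\alpha)N^2+CN^{15/8}.$$

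(b) For all $\alpha\ne\beta$,
$$|e(\alpha)-e(\beta)|\le C|\alpha-\beta|\log\Big(2+\frac1{|\alpha-\beta|}\Big).$$

This settles the continuity question. In particular, $e(\alpha)$ tends to the free Fermi value $e(1)=2\pi$ as $\alpha\to1$. By (1), $c_0|\alpha|\le e(\alpha)\le C_0|\alpha|$ for $|\alpha|\le1$, so the modulus in (b) is optimal up to the logarithm. We do not decide whether $e$ is differentiable in $(0,1)$.

Let $\delta_{j,k}(X)$ be the distance from $x_j$ to its $k$-th nearest neighbour.

**Theorem 2.** Let $0<\alpha\le1$ and $N\ge2$.

(a) For $\Psi\in\mathcal H_N^\alpha(\mathbb R^2)$,
$$\sum_j\int\frac{|\Psi|^2}{\delta_{j,1}^2}\le\frac{C}{\alpha^2}T_\alpha[\Psi],\qquad \sum_j\int\frac{|\Psi|^2}{\delta_{j,k}^2}\le\frac{C}{\alpha k}T_\alpha[\Psi]\quad(2\le k<N).$$

(b) The Hardy constant satisfies
$$\Big|\frac1{\kappa_N(\alpha)}-\frac{\pi}{2e(\alpha)}\log N\Big|\le C_\alpha .$$

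Thus $\kappa_N(\alpha)$ has order $1/\log N$ for all non-bosonic anyons. The case $\alpha=1$ recovers the two-dimensional theorem of [15, 16].

Theorem 1 also justifies Thomas–Fermi theory at fixed $\alpha$.

**Corollary 3.** Let $\alpha\notin2\mathbb Z$, and let $V\ge0$ be continuous with $V(x)\to\infty$ as $|x|\to\infty$. Let $\mathcal E_N$ be the ground-state energy of $\sum_j(D_j^2+NV(x_j))$. Then
$$\lim_{N\to\infty}\frac{\mathcal E_N}{N^2}=\min\Big\{\int \big(e(\alpha)\rho^2+V\rho\big):\ \rho\ge0,\ \int\rho=1\Big\}.$$

### Method

Duong and Nam [2] split the interaction $\sum_j\delta_{j,1}^{-2}$ into length scales. At each scale they compare it with the excess occupation numbers $n_B-1$ of sets $B$ with bounded overlap, and so extract an exclusion principle from the interaction. In Section 3 we use this comparison in the opposite direction, with the excesses $(n_B-t)_+$, to prove Theorem 2(a). For fermions, nearest-neighbour bounds go back to [4, 6], and the two-dimensional case is in [15, 16].

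Two further constructions give Theorem 1.

* In Section 4 we change $\alpha$ to $\alpha+h$ by surrounding each particle with a coherent cloud of integer vortices, of mean number $|h|$. The cost is a sum of inverse neighbour interactions, which Theorem 2(a) controls. The construction is related in spirit to the Berry phase of quasi-holes [1] and to the vortex trial states of [8].
* In Section 5 we turn Neumann states into Dirichlet states by cutting along a random curve that avoids all particles. As in Dyson's trial function [3], the cutoffs are built from the distance to the nearest particle.

## 2. Preliminaries

By symmetry and periodicity we take $0\le\alpha\le1$. We write $\langle G\rangle=\int G|\Psi|^2$, and $n_B(X)$ for the number of particles in $B$. Configurations with coinciding particles form a null set and are ignored. The facts in this section come from [10, 11].

**Freezing.** Let $\Omega$ be open and simply connected, and let $S\subset\{1,\dots,N\}$. Fix $x_k\notin\Omega$ for $k\notin S$. Each function $\arg(\cdot-x_k)$ has a smooth branch on $\Omega$. Multiplication by
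$$\exp\Big(i\alpha\sum_{j\in S,\,k\notin S}\arg(x_j-x_k)\Big)$$
turns almost every such slice of $\Psi$ into an element of $\mathcal H^\alpha_{|S|}(\Omega)$. It preserves $|\Psi|$, and it preserves $|D_j\Psi|$ for $j\in S$.

By scaling, we obtain for every square $Q$ in the domain
$$\frac{\langle w\,E^-_{n_Q}\rangle}{|Q|}\le\int w\sum_{j:\,x_j\in Q}|D_j\Psi|^2. \tag{2}$$
Here $w\ge0$ may depend on which particles lie in $Q$ and on the positions of the other particles.

**Gluing.** Take compactly supported states in disjoint open squares $Q_i\subset Q_0$. Multiply their product by $\exp(-i\alpha\arg(x_j-x_k))$ for each pair of particles in different squares, and symmetrize. The energies add, so
$$E^+_{n_1+\dots+n_p}\le\sum_i E^+_{n_i}/|Q_i|. \tag{3}$$

**The bounds (1).** The upper bound is [10, Proposition 3.3]. Since uniformity in $\alpha$ and $n$ matters here, we recall the argument for the lower bound. Let $\alpha>0$. By [10, Lemmas 4.3 and 4.5], $E_n^-\ge c_n\alpha$ for $n\ge2$, with $c_n>0$ independent of $\alpha$.

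By (2), $E_n^-\ge4\min\sum_{i=1}^4E^-_{n_i}$, the minimum being over $n_1+\dots+n_4=n$. Since $E_n^->0$, it is not attained with some $n_i=n$. As $4(n-4)\ge n-1$ for $n\ge5$, induction gives $E_n^-\ge c\alpha(n-1)$. Dividing $Q_0$ into $k^2$ squares with $k=\lfloor\sqrt{n/2}\rfloor$ then gives $E_n^-\ge c\alpha k^2(n-k^2)\ge c\alpha n^2/16$ for $n\geq 2$.

## 3. Neighbour inequalities

In this section $0<\alpha\le1$. The *children* of a square are its four quarters. Given a configuration, call a square *split* if at least two of its children are occupied.

**Lemma 4.** Let $2\le n\le13$, and let $U\subset Q_0^n$ be the set of configurations for which $Q_0$ is split. Put $p=2$ if $n=2$, and $p=1$ otherwise. Then for $\Phi\in\mathcal H_n^\alpha(Q_0)$,
$$\int_U|\Phi|^2\le C\alpha^{-p}\int_U\sum_j|D_j\Phi|^2 .$$

*Proof.* Label the children cyclically by $\mathbb Z/4$. Then $U$ is the union of the cubes indexed by the non-constant vectors $q\in(\mathbb Z/4)^n$. Two cubes share a face if their indices differ by $\pm1$ in one coordinate.

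This adjacency graph is connected. For $n=2$, the vertices $(a,a\pm1)$ are adjacent to $(a,a+2)$, and there is a path $(a,a+2)\sim(a+1,a+2)\sim(a+1,a+3)$. For $n\ge3$ it follows that the subgraph $\{q_1\ne q_2\}$ is connected. Every other vertex reaches this subgraph by changing $q_2$.

The diamagnetic inequality gives $|\nabla|\Phi||^2\le\sum_j|D_j\Phi|^2$. The diagonals have codimension two, so $|\Phi|\in H^1(Q_0^n)$. Chaining Poincaré's inequality along adjacent cubes, we get for each fixed $G\subset U$ of positive measure
$$\int_U|\Phi|^2\le C_G\Big(\int_G|\Phi|^2+\int_U\sum_j|D_j\Phi|^2\Big).$$
It therefore suffices to find $G$, independent of $\alpha$, such that
$$\int_G\big(|D_1\Phi|^2+|D_2\Phi|^2\big)\ge c\alpha^p\int_G|\Phi|^2 .$$

For $n\ge3$, let $G$ be a cube in which $x_1,x_2$ lie in one child and all other particles lie in another. Freeze $x_3,\dots,x_n$ and use $E_2^-\ge2c_0\alpha$.

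For $n=2$, let $G=\{(R+y,R-y):|R|<\frac18<|y|<\frac14\}$. On $G$ we have $x_1\cdot x_2<0$, so $G\subset U$. In these coordinates $D_1-D_2=-i\nabla_y+\alpha K(y)$. By symmetry, $\Phi$ has only even angular Fourier modes in $y$. The required bound follows because $|2m+\alpha|\ge\alpha$ for $m\in\mathbb Z$. ∎

A *dyadic system* consists of nested square tilings of the plane, called generations, with side lengths $r_02^i$, $i\in\mathbb Z$. For such a system and real $t\ge1$, define
$$F_t(X)=\sum_Q\frac{(n_Q-t)_+}{|Q|}.$$
This is finite when the particles are distinct, and it is non-increasing in $t$.

**Lemma 5.** For every dyadic system and every $\Psi\in\mathcal H_N^\alpha(\mathbb R^2)$,
$$\langle F_1\rangle\le C\alpha^{-2}T_\alpha[\Psi],\qquad \langle F_t\rangle\le \frac{C}{\alpha t}T_\alpha[\Psi]\quad(t\ge2).$$

*Proof.* We have $(n_Q-4t)_+\le\sum_{Q'}(n_{Q'}-t)_+$, where $Q'$ runs over the children of $Q$. Hence
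$$F_{4t}\le\tfrac14F_t. \tag{4}$$
In particular $F_t\le8F_2/t$ for $t\ge2$, and it remains to treat $F_k$ for $k\in\{1,2\}$.

For every integer $n$,
$$(n-k)_+\le2(n-4k)_++6k\,\mathbf 1_{k<n<7k}.$$
Summing over $Q$ and using (4), we obtain
$$F_k\le12k\sum_{Q:\ k<n_Q<7k}|Q|^{-1}\le16k\sum_{\substack{Q\text{ split}\\ k<n_Q<7k}}|Q|^{-1}. \tag{5}$$
For the second inequality, note that a square with $n_Q\ge2$ contains a unique split square with the same particles. The sum of $|Q|^{-1}$ over a square and all its ancestors is $4/3$ times its first term.

Fix $n$ with $k<n<7k$. Let $I_Q$ be the indicator that $Q$ is split and $n_Q=n$. Freezing the particles outside $Q$ and applying Lemma 4 gives
$$|Q|^{-1}\langle I_Q\rangle\le C\alpha^{-p}\int I_Q\sum_{j:\,x_j\in Q}|D_j\Psi|^2 .$$
For given $X$ and $j$, at most one square containing $x_j$ has $I_Q=1$. Indeed, if two distinct nested squares contain the same particles, the larger is not split. Summing over $Q$ thus gives $\sum_Q|Q|^{-1}\langle I_Q\rangle\le C\alpha^{-p}T_\alpha[\Psi]$. Insert this in (5). When $k=2$ only $n\ge3$ occurs, so $p=1$. ∎

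We now randomize the dyadic system as in [13]. Let $\omega_l$, $l\in\mathbb Z$, be independent and uniform in $\{0,1\}^2$. Take the squares
$$2^i\big(m+[0,1)^2\big)+\sum_{l<i}2^l\omega_l,\qquad i\in\mathbb Z,\ m\in\mathbb Z^2 .$$
Apply an independent uniform rotation and an independent dilation by $2^u$, with $u$ uniform in $[0,1)$. Given the rotation and dilation, each generation is a uniformly translated grid. Write $\mathbb E$ for the expectation.

**Proof of Theorem 2(a).** Let $\delta=\delta_{j,k}(X)$, and consider the generation with side length in $[4\delta,8\delta)$. With probability at least $1/4$, its square containing $x_j$ contains the closed disc of radius $\delta$ about $x_j$, and hence more than $k$ particles. Therefore
$$\sum_j\delta_{j,k}^{-2}\le256\,\mathbb E\sum_Q\frac{n_Q\mathbf 1_{n_Q>k}}{|Q|}\le768\,\mathbb E\,F_{\lfloor k/2\rfloor+1}.$$
The last step uses $n\le3(n-\lfloor k/2\rfloor-1)$ for integers $n>k\ge1$. Now apply Lemma 5. ∎

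## 4. Changing the statistics

The next result converts any state into a mixed state with different statistics and the same distribution of positions.

**Proposition 6.** Let $N\ge3$, $0<|h|\le\alpha\le1$ and $\Psi\in\mathcal H_N^\alpha(\mathbb R^2)$. There are $\Psi_1,\Psi_2,\ldots\in\mathcal H_N^{\alpha+h}(\mathbb R^2)$ such that
$$\sum_\nu|\Psi_\nu|^2=|\Psi|^2,\qquad \sum_\nu T_{\alpha+h}[\Psi_\nu]\le\Big(1+C\frac{|h|}{\alpha}\log N\Big)T_\alpha[\Psi].$$

*Proof.* **Step 1: a radial cloud around each particle.** Fix smooth, non-negative, radial, $L^2$-normalized functions $\chi_1,\chi_2$ on $\mathbb R^2$, supported in $\{\frac1{32}<|y|<\frac1{16}\}$ and $\{\frac38<|y|<\frac12\}$ respectively. Fix a smooth $\vartheta:[0,1]\to[0,\frac\pi2]$ equal to $\frac\pi2$ on $[0,\frac18]$ and to $0$ on $[\frac14,1]$. Put
$$\chi(y,t)=\cos\vartheta(t)\,\chi_1(y)+\sin\vartheta(t)\,\chi_2(y).$$
Then $\|\chi(\cdot,t)\|_2=1$. Wherever $\chi(y,t)\ne0$, we have $\frac1{32}<|y|<\frac12$ and $\big||y|-t\big|\ge\frac1{16}$.

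Write $a_k=\delta_{k,1}$ and $b_k=\delta_{k,2}$, and define
$$g_k(w)=\frac1{b_k}\,\chi\Big(\frac{w-x_k}{b_k},\frac{a_k}{b_k}\Big),\qquad \lambda(w)=\sum_kg_k(w)^2 .$$
The function $\lambda$ is symmetric in $X$, and $\int\lambda\,dw=N$.

The functions $a_k,b_k$ are $\sqrt2$-Lipschitz on $\mathbb R^{2N}$, since they are order statistics of $\sqrt2$-Lipschitz functions. The chain rule gives
$$\int|\nabla_X\sqrt\lambda|^2\,dw\le\sum_k\int|\nabla_Xg_k|^2\,dw\le C\sum_kb_k^{-2}. \tag{6}$$

If $g_k(w)\ne0$, then for every $j$,
$$|w-x_j|\ge\tfrac1{32}\max\big(b_k,|x_j-x_k|\big). \tag{7}$$
For $j=k$ this is immediate. If $|x_j-x_k|\ge b_k$, use $|w-x_k|<b_k/2$. In the remaining case $|x_j-x_k|=a_k$, and $\big||w-x_k|-a_k\big|\ge b_k/16$.

**Step 2: the mean vector potential.** Put
$$B_j=\int\lambda(w)K(x_j-w)\,dw .$$
By Newton's theorem, the average of $K(x-w)$ over the circle $|w-y|=r$ is $K(x-y)$ if $|x-y|>r$, and zero if $|x-y|<r$. Hence
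$$B_j=\sum_{k\ne j}m_{jk}K(x_j-x_k),\qquad m_{jk}=\int_{|w-x_k|<|x_j-x_k|}g_k^2\,dw\in[0,1].$$
We have $m_{jk}=1$ unless $|x_j-x_k|<b_k/2$. In that case every third particle is at distance at least $b_k$ from $x_k$, hence more than $b_k/2$ from $x_j$. So $x_k$ is the unique nearest neighbour of $x_j$. It follows that
$$|A_j-B_j|\le1/a_j. \tag{8}$$

**Step 3: a coherent state of vortices.** Let $\sigma=\operatorname{sgn}h$, and define
$$\phi_X(w)=\sqrt{|h|\lambda(w)}\,\exp\Big(-i\sigma\sum_j\arg(x_j-w)\Big).$$
This function is single-valued and symmetric in $X$. By (7), its amplitude vanishes near the singularities of the phase. Thus $X\mapsto\phi_X\in L^2(\mathbb R^2)$ is locally Lipschitz away from the diagonals, and in particular differentiable almost everywhere.

Write $(\cdot,\cdot)$ for inner products, linear in the second entry. Since $\|\phi_X\|^2=|h|N$ is constant,
$$(\phi,-i\nabla_j\phi)=-hB_j. \tag{9}$$
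By (6) and (7),
$$\sum_j\|\nabla_j\phi\|^2=|h|\int\Big(|\nabla_X\sqrt\lambda|^2+\sum_j\frac{\lambda(w)}{|x_j-w|^2}\Big)dw\le C|h|\sum_k\sum_{l=2}^{N-1}\delta_{k,l}^{-2}. \tag{10}$$

In the bosonic Fock space over $L^2(\mathbb R^2)$, consider the unit vector
$$f(X)=\exp(-|h|N/2)\bigoplus_{m\ge0}\frac{\phi_X^{\otimes m}}{\sqrt{m!}} .$$
It is also symmetric in $X$ and locally Lipschitz away from the diagonals. We have
$$(f(X),f(Y))=\exp\big((\phi_X,\phi_Y)-|h|N\big).$$
Differentiating, we find for each coordinate derivative $\partial$ that
$$(f,\partial f)=(\phi,\partial\phi),\qquad \|\partial f\|^2=\|\partial\phi\|^2+|(\phi,\partial\phi)|^2 .$$
With (9), this says that $-i\nabla_jf=-hB_jf+r_j$, where both components of $r_j$ are orthogonal to $f$ and $\|r_j\|=\|\nabla_j\phi\|$. Consequently, almost everywhere,
$$\|D_j^{\alpha+h}(\Psi f)\|^2=\big|D_j^\alpha\Psi+h(A_j-B_j)\Psi\big|^2+|\Psi|^2\|\nabla_j\phi\|^2. \tag{11}$$

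**Step 4: the energy.** Sum (11) over $j$ and integrate. By (8), (10) and Theorem 2(a), the result is at most
$$\Big[\Big(1+C\frac{|h|}\alpha\Big)^2+C\frac{|h|}\alpha\sum_{l=2}^{N-1}\frac1l\Big]T_\alpha[\Psi]\le\Big(1+C\frac{|h|}\alpha\log N\Big)T_\alpha[\Psi].$$
Let $\Psi_\nu$ be the components of $\Psi f$ in a fixed orthonormal basis of the Fock space. They are symmetric and locally $H^1$ away from the diagonals. Parseval's identity gives both assertions. ∎

Each $\Psi_\nu$ is supported in the support of $\Psi$. Under the hypotheses of Proposition 6 we therefore have
$$E_N^+(\alpha+h)\le\Big(1+C\frac{|h|}\alpha\log N\Big)E_N^+(\alpha). \tag{12}$$

## 5. The thermodynamic limit

Fix $0\le\alpha\le1$ and put $d_N=E_N^+/N^2$. By (1), $d_N\le2C_0$.

### 5.1. The Dirichlet limit

For $0\le n\le N$ we claim that
$$E_N^+\le E_n^++CN(N-n)+CN^{3/2}. \tag{13}$$
Let $\eta=(N-n)/N+N^{-1/2}$. If $\eta\ge\frac12$, then (13) follows from $d_N\le 2C_0$.

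Otherwise, divide $Q_0$ into $M^2$ equal cells, with $M=\lceil\sqrt N\rceil$. The lowest $\lceil(N-n)/M\rceil$ rows have total height at most $\eta$. Put one particle in each of $N-n$ cells in these rows, and put $n$ particles in a square of side $1-\eta$ above them. By (3),
$$E_N^+\le(1-\eta)^{-2}E_n^++2\pi^2M^2(N-n),$$
which gives (13).

For $1\le n\le N$, let $k=\lfloor\sqrt{N/n}\rfloor$. Then $N-k^2n\le2\sqrt{Nn}$, and (3) gives $E^+_{k^2n}\le k^4E_n^+\le N^2d_n$. By (13),
$$d_N\le d_n+C\sqrt{n/N}. \tag{14}$$
Hence the following limit exists:
$$e(\alpha):=\lim_{N\to\infty}d_N=\inf_{n\ge1}d_n. \tag{15}$$

### 5.2. From Neumann to Dirichlet conditions

An ordinary smooth localization leaves frozen particles in the transition region, where their fluxes cannot be gauged away. We avoid this by letting the cut depend on the configuration.

**Proposition 7.** For all $N\ge1$, $\;E_N^+\le E_N^-+CN^{11/6}$.

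*Proof.* By (1), we may assume that $N$ exceeds an absolute constant and that $\alpha N\ge1$. Take a normalized $\Psi\in\mathcal H_N^\alpha(Q_0)$ with
$$T_\alpha[\Psi]\le E_N^-+1\le C\alpha N^2 .$$

**Step 1: choosing a ring.** Divide $Q_0$ into cells $q$ of side $\ell=1/M$, where $M=\lceil\sqrt N\rceil$. By (1) and (2),
$$c_0\alpha M^2\sum_q\langle n_q(n_q-1)\rangle\le T_\alpha[\Psi].$$
Thus $\sum_q\langle n_q^2\rangle\le CN$. Let $\nu_q$ be one plus the number of particles in the $7\times7$ block of cells centred at $q$. Then also $\sum_q\langle\nu_q^2\rangle\le CN$.

The cells form concentric square rings, each one cell thick. Among the outermost $L=\lceil N^{1/6}\rceil$ rings, choose a ring $\mathcal R$ with
$$\sum_{q\in\mathcal R}\langle\nu_q^2\rangle\le CN^{5/6}. \tag{16}$$
Let $Q_*$ be the open square surrounded by $\mathcal R$. At most $4LM$ cells lie outside $Q_*$. By Cauchy–Schwarz,
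$$\langle N-n_{Q_*}\rangle\le C\sqrt{LMN}\le CN^{5/6}. \tag{17}$$

**Step 2: a partition of unity.** For $p\in\mathbb R^2$, let $Z(p)$ be the cross formed by the horizontal and vertical segments of length $4\ell$ centred at $p$. Put
$$s(p,X)=\min\Big\{\ell,\ \min_j\operatorname{dist}(x_j,Z(p))\Big\}.$$
This function is symmetric and $1$-Lipschitz in $X\in\mathbb R^{2N}$.

Choose independent uniform points $p_q$ in the open cells $q\in\mathcal R$. Write $P=(p_q)$, and let $\mathbb E_P$ be the expectation.

Only particles in the $7\times7$ block around $q$ affect $s(p_q,X)$. With probability at least $\frac12$, both coordinates of $p_q$ differ by at least $\ell/(8\nu_q)$ from the corresponding coordinates of all these particles. Hence
$$\mathbb E_P\,s(p_q,X)^2\ge\frac{\ell^2}{128\,\nu_q^2}.$$
Define
$$u_q=\frac{s(p_q,X)}{\big(\mathbb E_P\,s(p_q,X)^2\big)^{1/2}},\qquad u_P=\prod_{q\in\mathcal R}u_q .$$
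These functions are bounded, symmetric and Lipschitz in $X$. They satisfy $\mathbb E_Pu_q^2=\mathbb E_Pu_P^2=1$.

For a Hilbert-space-valued function $v$, one has $\|\partial(v/\|v\|)\|\le\|\partial v\|/\|v\|$. Therefore $\mathbb E_P|\nabla_Xu_q|^2\le128M^2\nu_q^2$. Also $\mathbb E_P(u_q\nabla_Xu_q)=0$, so all cross terms vanish when we expand the energy. Using (16),
$$\mathbb E_P\,T_\alpha[u_P\Psi]=T_\alpha[\Psi]+\sum_{q\in\mathcal R}\big\langle\mathbb E_P|\nabla_Xu_q|^2\big\rangle\le T_\alpha[\Psi]+CN^{11/6}. \tag{18}$$

**Step 3: the curve.** For consecutive cells $q,q'$ of $\mathcal R$, join $p_q$ to $p_{q'}$ by a horizontal segment followed by a vertical one. This path lies in $Z(p_q)\cup Z(p_{q'})$, and also in the open rectangle formed by $q$ and $q'$.

Together these paths form a closed curve $\Gamma_P\subset Q_0\setminus Q_*$, which need not be simple. It winds once around $Q_*$, as one sees by moving each $p_q$ to the centre of its cell.

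Let $\Omega_P$ be the component of $\mathbb R^2\setminus\Gamma_P$ containing $Q_*$. It is bounded, because the winding number is non-zero. It therefore lies in the convex hull of $\Gamma_P$, and so in $Q_0$. It is simply connected, because $\Gamma_P$ is compact and connected.

The function $u_P$ vanishes whenever a particle lies on $\Gamma_P$. Fix which $n$ particles lie in $\Omega_P$, and freeze the others. For $\varepsilon>0$, the gauge-transformed slice of $(u_P-\varepsilon)_+\Psi$ has compact support in $\Omega_P^n$. Extended by zero, it is a trial function for $E_n^+$.

Integrate over the frozen particles, sum over the choices of labels, and let $\varepsilon\to0$ by dominated convergence. This gives
$$T_\alpha[u_P\Psi]\ge\big\langle u_P^2\,E^+_{n_{\Omega_P}}\big\rangle\ge\Big\langle u_P^2\big(E_N^+-CN(N-n_{Q_*})-CN^{3/2}\big)\Big\rangle,$$
where the second inequality uses (13) and $Q_*\subset\Omega_P$. Averaging over $P$ and using (17), we obtain
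$$\mathbb E_PT_\alpha[u_P\Psi]\ge E_N^+-CN^{11/6}.$$
Together with (18), this proves the proposition. ∎

### 5.3. Proof of Theorem 1(a)

The lower bound follows from (15) and Proposition 7. For the upper bound, fix an integer $m\ge1$ and put $\theta=\min_{1\le n\le m}d_n$. We claim that
$$\theta\le e(\alpha)+Cm^{-1/6}. \tag{19}$$

If $\alpha m<1$, then $\theta\le2C_0/m$ by (1), and (19) holds. Otherwise $\theta\le2C_0\alpha$. Put $\bar n=c_0m/(4C_0)$. Then for all $n\ge0$,
$$E_n^-\ge2\theta\bar n\,n-\theta\bar n^2-Cm^{11/6}. \tag{20}$$
For $n\le m$, this follows from $E_n^-\ge\theta n^2-Cm^{11/6}$, which is a consequence of Proposition 7. For $n>m$, it follows from $E_n^-\ge c_0\alpha mn\ge2\theta\bar n\,n$.

Divide $Q_0$ into $k^2$ equal squares, and take $N'=\lceil\bar nk^2\rceil$ particles. By (2) and (20),
$$E_{N'}^+\ge E_{N'}^-\ge k^4\big(\theta\bar n^2-Cm^{11/6}\big).$$
Dividing by $N'^2$ and letting $k\to\infty$ proves (19).

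Finally, (14) and (19) give, for $m\le N$,
$$d_N\le e(\alpha)+Cm^{-1/6}+C\sqrt{m/N}.$$
Take $m=\lceil N^{3/4}\rceil$. ∎

## 6. Continuity and the Thomas–Fermi limit

**Proof of Theorem 1(b).** The map $\alpha\mapsto\operatorname{dist}(\alpha,2\mathbb Z)$ is $1$-Lipschitz, and $t\log(2+1/t)$ is increasing. We may therefore assume $\alpha,\beta\in[0,1]$. Put $h=\beta-\alpha$.

If $|h|>\alpha$, then (1) gives $e(\beta)-e(\alpha)\le C_0\beta\le2C_0|h|$.

If $0<|h|\le\alpha$, take $N=\lceil|h|^{-8}\rceil+2$. Then $\alpha N\ge1$, so $d_N(\alpha)\le2C_0\alpha$. By (15), (12) and Theorem 1(a),
$$e(\beta)\le d_N(\beta)\le d_N(\alpha)+C|h|\log N\le e(\alpha)+CN^{-1/8}+C|h|\log N .$$

In both cases, $e(\beta)-e(\alpha)\le C|h|\log(2+1/|h|)$. Exchanging $\alpha$ and $\beta$ completes the proof. ∎

**Proof of Corollary 3.** Write $e=e(\alpha)>0$. The minimizer is $\rho=(\mu-V)_+/(2e)$, where $\mu$ is fixed by $\int\rho=1$. The minimum equals $\mu-(4e)^{-1}\int(\mu-V)_+^2$.

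Tile the plane by squares $q$ of side $\ell$. For the upper bound, glue Dirichlet states with $N\int_q\rho+O(1)$ particles in the finitely many squares meeting the support of $\rho$. Use Theorem 1(a), and let $N\to\infty$ and then $\ell\to0$.

For the lower bound, use (2), Theorem 1(a) and $\sum_qn_q^{11/6}\le N^{11/6}$. With $t_q=n_q/N$, these give
$$\frac{\mathcal E_N}{N^2}+\frac{C}{\ell^2N^{1/6}}\ge\inf_{t_q\ge0,\ \sum t_q=1}\sum_q\Big(\frac{e\,t_q^2}{\ell^2}+t_q\inf_qV\Big)\ge\mu-\frac{\ell^2}{4e}\sum_q\big(\mu-\inf_qV\big)_+^2 .$$
Take the same limits. ∎

## 7. The sharp Hardy constant

We prove Theorem 2(b). Write $e=e(\alpha)>0$, and use the random dyadic system of Section 3.

**A representation of $W$.** Let $\gamma(|v|)$ be the angular average of $|Q_0\cap(Q_0+v)|$, so that $2\pi\int_0^\infty\gamma(t)\,t\,dt=1$. In a generation of side $r$, two points $x,y$ share a square with probability $\gamma(|x-y|/r)$. The side lengths have intensity $dr/(r\log2)$. Hence
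$$\mathbb E\sum_{Q\ni x,y}\frac1{|Q|}=\frac1{\log2}\int_0^\infty\gamma\Big(\frac{|x-y|}r\Big)\frac{dr}{r^3}=\frac1{2\pi\log2}\,\frac1{|x-y|^2}.$$
Since $\binom n2=\sum_{k\ge1}(n-k)_+$, we obtain
$$W=\pi\log2\ \mathbb E\sum_Q\frac{n_Q(n_Q-1)}{|Q|}=2\pi\log2\ \mathbb E\sum_{k\ge1}F_k. \tag{21}$$
The first identity is a dyadic form of the Fefferman–de la Llave formula [4], also used by Schulz [15].

**Upper bound on $1/\kappa_N$.** Fix a dyadic system, and let $m=4^i$ with $i\ge1$. Let $\mathcal S_m$ be the family of squares $Q$ with $n_Q\le m$ whose parent contains more than $m$ particles. These squares are disjoint, and they tile every dyadic square that contains more than $m$ particles. Moreover,
$$\sum_{Q\in\mathcal S_m}|Q|^{-1}\le16\sum_{Q:\,n_Q>m}|Q|^{-1}\le\frac{32}mF_{m/2}.$$

Put $\rho_m=\sum_{Q\in\mathcal S_m}n_Q|Q|^{-1}\mathbf 1_Q$. The indicator of the event $Q\in\mathcal S_m$ is an admissible weight in (2). Sum (2) over $Q$, and use Theorem 1(a) and Lemma 5. This gives
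$$e\,\Big\langle\int\rho_m^2\Big\rangle\le T_\alpha[\Psi]+Cm^{5/6}\langle F_{m/2}\rangle\le\big(1+C_\alpha m^{-1/6}\big)T_\alpha[\Psi]. \tag{22}$$

For $t\ge m$ and every dyadic square $Q$,
$$(n_Q-t)_+\le\int_Q\big(\rho_m-t/|Q|\big)_+ .$$
Indeed, either $n_Q\le m$, or else $n_Q=\int_Q\rho_m$. As $r$ runs through the side lengths, the intervals $[mr^{-2},4mr^{-2})$ tile $(0,\infty)$. Therefore
$$\int_m^{4m}F_t\,dt\le\int_{\mathbb R^2}\sum_r\int_m^{4m}\big(\rho_m-tr^{-2}\big)_+\frac{dt}{r^2}\,dx=\frac12\int\rho_m^2. \tag{23}$$

By monotonicity, $\sum_{k\ge1}F_k\le4F_1+\int_4^\infty F_t\,dt$, and $F_t=0$ for $t\ge N$. Apply (22) and (23) for the at most $\log N/\log4$ values $m=4^i<N$. The errors $m^{-1/6}$ are summable, and Lemma 5 controls $F_1$. Thus
$$\Big\langle\sum_{k\ge1}F_k\Big\rangle\le\Big(\frac{\log N}{2e\log4}+C_\alpha\Big)T_\alpha[\Psi].$$
By (21), $\kappa_N(\alpha)^{-1}\le\frac\pi{2e}\log N+C_\alpha$.

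**Lower bound on $1/\kappa_N$.** Let $X\in Q_0^N$. In a generation of side $r$, the squares meeting $Q_0$ have total area at most $(1+3r)^2$. By Cauchy–Schwarz, the sum over this generation satisfies
$$\sum_Q\frac{n_Q(n_Q-1)}{|Q|}\ge\frac{N^2}{(1+3r)^2}-\frac N{r^2}\ge N^2(1-6r)-\frac N{r^2}.$$
Keeping only $N^{-1/2}\le r\le1$ in (21), we find
$$W(X)\ge\pi\int_{N^{-1/2}}^1\Big(N^2(1-6r)-\frac N{r^2}\Big)\frac{dr}r\ge\pi N^2\Big(\frac12\log N-7\Big).$$
Test the Hardy inequality with a minimizing sequence for $E_N^+$, extended by zero. Since $e\le d_N\le e+CN^{-1/8}$,
$$\frac1{\kappa_N(\alpha)}\ge\frac{\pi(\frac12\log N-7)}{d_N}\ge\frac\pi{2e}\log N-C_\alpha .$$
This completes the proof of Theorem 2. ∎
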